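\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\title[Irregular time sampling of continuous powers]{Irregular Time Sampling of Frames Generated by Continuous Powers of a Normal Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a bounded normal operator and let $\{A^tg:g\in\G,\ t\in[0,L]\}$ be a semi-continuous frame whose bounds have ratio $\kappa$. We prove that $\{\sqrt t\,A^tg:g\in\G,\ t\in T\}$ is a frame for every bounded set $T$ that is separated on the logarithmic scale and has lower logarithmic Beurling density greater than $100\sqrt\kappa$ at the origin. No further assumption is made on $A$ or $\G$. The order $\sqrt\kappa$ is optimal, since even completeness can fail at density $\sqrt\kappa/28$. We also characterize the sets of times that, with suitable weights, discretize all such frames. As a by-product, the frame property is independent of $L$ for every bounded normal operator, which contains a conjecture of Aldroubi, Huang and Petrosyan.
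\end{abstract}
\maketitle

\section{Introduction}
Frames originated in a problem of irregular sampling. Duffin and Schaeffer \cite{DS} called a sequence $\{\phi_n\}$ in a Hilbert space $\HH$ a frame if $\sum_n|\la f,\phi_n\ra|^2$ is comparable to $\|f\|^2$ for all $f\in\HH$, and they showed that sufficiently dense sequences of frequencies produce frames of exponentials. In the form later given to this theorem by Beurling, the hypothesis only counts the points of a separated set in long intervals. Theorems of the same type are now known for other spaces, for example shift-invariant spaces with totally positive generators \cite{GRS}. This paper proves one for the time variable in dynamical sampling.

\subsection{Dynamical sampling in continuous time}
In dynamical sampling one recovers a vector from measurements of its evolution, taken with a fixed family of sensors \cite{ACMT,ACKM}. Stable recovery amounts to a frame condition for the orbits of the sensors. Let $A$ be a bounded normal operator on a separable complex Hilbert space $\HH$, and let $\G\subset\HH$ be countable. The system $\{A^tg\}_{g\in\G,t\in[0,L]}$ is a \emph{semi-continuous frame} with bounds $0<c\le C<\infty$ if
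\begin{equation}\label{SCF}
c\|f\|^2\le\sum_{g\in\G}\int_0^L|\la f,A^tg\ra|^2dt\le C\|f\|^2,\qquad f\in\HH.
\end{equation}
It is \emph{Bessel} if the upper inequality holds. The discretization problem asks which countable sets of times can replace $[0,L]$.

\subsection{Earlier results on discretization}
The starting point is the following pair of theorems of Aldroubi, Huang and Petrosyan.

\begin{theorem}[{\cite[Theorems 5.4 and 5.5]{AHP}}]\label{AHPthm}\
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\G$ is a Bessel system and \eqref{SCF} holds. If $T$ is the set of left endpoints of a sufficiently fine partition of $[0,L]$, then $\{A^tg\}_{g\in\G,t\in T}$ is a frame.
\item If $A$ is self-adjoint and invertible, the validity of \eqref{SCF} does not depend on $L$.
\end{enumerate}
\end{theorem}

They conjectured that (ii) extends to normal reductive operators \cite[Conjecture 5.6]{AHP}; see also the open problems in \cite{ACKM}. The hypotheses of (i) force $A$ to be invertible (Proposition \ref{finite} below), so neither part applies to non-invertible operators.

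D\'iaz Mart\'in, Medri and Molter identified \eqref{SCF} with exact observability \cite{DMM1} and studied discretization on $[0,\infty)$ \cite{DMM2}. For invertible $A$ the generator of $A^t$ is bounded, and independence of $L$ can then be read off from the classical rank criterion of Korobov and Rabah \cite{KR}. For unbounded generators, Russell and Weiss \cite{RW} found a necessary condition for exact observability, the Hautus test. Haak and Schwenninger \cite{HS} recently proved it sufficient for bounded analytic semigroups with lower square function estimates. These criteria concern observation in continuous time.

The closest work on sampling is that of Wu \cite{Wu1,Wu2}, who starts from frames $\{A^ng\}_{g\in\G,n\ge0}$ and samples them, with weights, at times tending to infinity. For positive operators and frame bound ratio at most $\kappa$, he constructs designs with $O(\ln R)$ times in $[0,R]$, and shows that the best coefficient of $\ln R$ is asymptotic to $\pi^{-2}\ln\kappa$. He also shows that a design valid for every $\kappa$ needs superlogarithmic growth, and that designs with arbitrarily slow superlogarithmic growth exist. Density conditions of linear type, for unweighted samples, appear in \cite{KMM,Wu0}. We know of no earlier theorem in which a logarithmic density condition alone suffices for arbitrary $\G$.

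\subsection{Contributions and organization}
We treat all bounded normal operators and all countable sets $\G$. Theorem \ref{main} shows that every logarithmically separated set of times of density greater than $100\sqrt{C/c}$ gives a frame, however its points are clustered. Theorem \ref{sharp} shows that the order $\sqrt{C/c}$ cannot be lowered. This contrasts with the logarithmic order found by Wu for well-chosen times. Theorem \ref{universal} characterizes the sets of times that work for every semi-continuous frame. Corollary \ref{equiv} gives the converse of Theorem \ref{main} and proves the conjecture of \cite{AHP} without invertibility or reductivity.

The proof of Theorem \ref{main} uses divided differences of the samples. If the samples of $f$ are small, these produce a chain of vectors that the sensors hardly detect. A convexity property of divided differences of exponentials, combined with the Hautus inequality, forces the frequency of these vectors to grow by a fixed factor at each step. A dense set of times supplies more steps than the available range of frequencies allows.

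Section \ref{prelim} fixes the notation. Section \ref{bessel} deals with upper bounds. Section \ref{frames} contains the main results, followed by their proofs.

\section{Notation and preliminaries}\label{prelim}
The letter $K$ denotes a positive constant that may change from line to line.

\subsection{Normal operators and their logarithms}
As in \cite{AHP}, $A^t$ is defined by the function $\zeta^t=\exp(t\ln|\zeta|+it\arg\zeta)$, where $\arg\zeta\in[-\pi,\pi)$ and $0^t=0$ for $t>0$. Vectors in $\ker A$ are orthogonal to all $A^tg$ with $t>0$. We may therefore assume that $A$ is injective.

Let $a=1+\max\{0,\ln\|A\|\}$, and let $B$ be the normal operator obtained by applying the function $a-\ln|\zeta|+i\arg\zeta$ to $A$. Then $(A^t)^*=e^{at}e^{-tB}$, and $B$ is bounded exactly when $A$ is invertible. Every $z$ in the spectrum of $B$ satisfies $\operatorname{Re}z\ge1$ and $|\operatorname{Im}z|\le\pi$. Hence
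\begin{equation}\label{strip}
|z|\le4\operatorname{Re}z,\qquad \big|z-|z|\big|\le5 .
\end{equation}
Put $\Gamma f=(\la f,g\ra)_{g\in\G}$ and $F_f(t)=\Gamma e^{-tB}f$. With the $\ell^2(\G)$ norm, possibly infinite, we have
\[
\sum_{g\in\G}|\la f,A^tg\ra|^2=e^{2at}\|F_f(t)\|^2 .
\]

\subsection{Logarithmic density}
\begin{definition}
A set $T\subset(0,\infty)$ is called \emph{log-separated} if it is bounded and $\inf\{|\ln(t/t')|:t,t'\in T,\ t\ne t'\}>0$. Its \emph{lower logarithmic density} is
\[
D^-(T)=\sup_{R>0}\ \liminf_{\tau\to0^+}\frac{\#\big(T\cap(e^{-R}\tau,\tau]\big)}{R}.
\]
\end{definition}
By superadditivity, the supremum is also the limit as $R\to\infty$. Thus $D^-(T)$ is the lower Beurling density of $\{-\ln t:t\in T\}$ at $+\infty$. For instance, $\{e^{-hk}\}_{k\ge0}$ has density $1/h$.

\subsection{Divided differences}
We use the standard formulas for divided differences \cite{dB}. Given $t_0>t_1>\cdots\ge0$, let
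\begin{equation}\label{pk}
p_k(z)=\sum_{j=0}^k\frac{e^{-t_jz}}{\prod_{i\le k,\,i\ne j}(t_i-t_j)}=\frac{z^k}{k!}\,\EE\, e^{-z\xi_k}.
\end{equation}
The second equality is the Hermite--Genocchi formula. In it, $\xi_k=\sum_{i\le k}s_it_i\in[t_k,t_0]$, where $(s_0,\dots,s_k)$ is uniformly distributed on the simplex $\{s_i\ge0,\ \sum s_i=1\}$. In particular $p_k>0$ on $(0,\infty)$. We have
\begin{equation}\label{rec}
p_{k+1}'=p_k-t_{k+1}p_{k+1},\qquad p_{k+1}(0)=0,
\end{equation}
so on $(0,\infty)$ the function $p_k$ is the convolution of $e^{-t_0\lambda},\dots,e^{-t_k\lambda}$. Newton's interpolation formula reads
\begin{equation}\label{newton}
e^{-tz}=\sum_{k<n}\omega_k(t)p_k(z)+\omega_n(t)q_t(z),\qquad \omega_k(t)=\prod_{i<k}(t_i-t),
\end{equation}
where $q_t$ is the last expression in \eqref{pk} for $k=n$, with $t$ in place of $t_n$.

\section{Bessel systems}\label{bessel}
The two propositions of this section are essentially known. The first is a case of the admissibility criterion for analytic semigroups \cite{LM}, and the second is a local form of an estimate in \cite[Section 2]{Wu1}. We include the short proofs.

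\begin{proposition}\label{B1}
For every $L>0$, the system $\{A^tg\}_{g\in\G,t\in[0,L]}$ is Bessel if and only if $\|\Gamma e^{-tB}\|\le Kt^{-1/2}$ for all sufficiently small $t>0$. In that case there is $K_1$ such that $\|\Gamma u\|\le K_1\|Bu\|$ for all $u$ in the domain of $B$, and
\begin{equation}\label{energy}
\int_0^\infty\big(\|F_f(t)\|^2+t^2\|F_f'(t)\|^2\big)dt\le K\|f\|^2,\qquad f\in\HH.
\end{equation}
\end{proposition}

\begin{proposition}\label{B2}
Assume the conditions of Proposition \ref{B1}. Let $T\subset(0,\infty)$ be countable with $\sup T<L'<\infty$, and let $w_t\ge0$ satisfy
\begin{equation}\label{carleson}
\sum_{t\in T,\ t\le s}w_t\le Ws,\qquad s>0.
\end{equation}
Then
\[
\sum_{t\in T}w_t\|F_f(t)\|^2\le K\|f\|\Big(\int_0^{L'}\|F_f(s)\|^2ds\Big)^{1/2},\qquad f\in\HH.
\]
In particular, $\{\sqrt{w_t}A^tg\}_{g\in\G,t\in T}$ is Bessel.
\end{proposition}
If $T$ is log-separated, the weights $w_t=t$ satisfy \eqref{carleson}.

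\subsection{Proofs for Section \ref{bessel}}
\begin{proof}[\textbf{Proof of Proposition \ref{B1}}]
Suppose the system has Bessel bound $C$, and let $u$ be in the domain of $B$. Apply the inequality $|\varphi(0)|^2\le\frac2s\int_0^s|\varphi|^2+2s\int_0^s|\varphi'|^2$ to each coordinate of $F_u$. Since $F_u'=-F_{Bu}$, this gives
\[
\|\Gamma u\|^2\le2C\big(s^{-1}\|u\|^2+s\|Bu\|^2\big),\qquad 0<s\le L.
\]
The choice $s=L$ gives $K_1$. The choice $u=e^{-tB}f$, $s=t$ gives the bound $Kt^{-1/2}$, because $\|Be^{-tB}\|\le2/t$ by \eqref{strip}.

Conversely, if this bound holds for small $t$, it holds for all $t>0$, because $\|e^{-tB}\|\le e^{-t}$. Then $F_f$ is smooth on $(0,\infty)$, tends to zero at infinity, and satisfies $\|F_f'(t)\|\le Kt^{-1/2}\|Be^{-tB/2}f\|$. By the spectral theorem and \eqref{strip}, $\int_0^\infty t\|Be^{-tB/2}f\|^2dt\le16\|f\|^2$. Hardy's inequality $\int_0^\infty\|F_f\|^2dt\le4\int_0^\infty t^2\|F_f'\|^2dt$ now gives \eqref{energy}, and with it the Bessel property.
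\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{B2}}]
Let $\chi$ be smooth, equal to $1$ on $[0,\sup T]$, and zero at $L'$. For $t\in T$ we have $\|F_f(t)\|^2=-\int_t^{L'}(\chi\|F_f\|^2)'ds$. Therefore
\[
\sum_{t\in T}w_t\|F_f(t)\|^2\le W\int_0^{L'}s\big|(\chi\|F_f\|^2)'\big|ds\le K\int_0^{L'}\|F_f\|\big(\|F_f\|+s\|F_f'\|\big)ds .
\]
The Cauchy--Schwarz inequality and \eqref{energy} finish the proof.
\end{proof}

\section{Frames obtained by sampling in time}\label{frames}
We state the results first and prove them in Subsection \ref{proofs}. The following proposition describes when finitely many times are enough. It shows in particular that the mesh condition in Theorem \ref{AHPthm}(i) is not needed.

\begin{proposition}\label{finite}
Suppose that \eqref{SCF} holds. If $A$ is invertible, there is $n$ such that $\{A^tg\}_{g\in\G,t\in T}$ is a frame for every set $T\subset[0,L]$ of $n$ points. If $A$ is not invertible, then $\G$ is not Bessel, and no finite set of times gives a frame.
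\end{proposition}

In general, then, infinitely many times are needed. Our main theorem says that only their density matters.

\begin{theorem}\label{main}
Let $A$ be a bounded normal operator, let $\G$ be countable, and suppose that \eqref{SCF} holds. If $T$ is log-separated and
\[
D^-(T)>100\sqrt{C/c},
\]
then $\{\sqrt t\,A^tg\}_{g\in\G,t\in T}$ is a frame for $\HH$.
\end{theorem}

\begin{corollary}\label{equiv}
For a bounded normal operator $A$ and a countable set $\G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\{A^tg\}_{g\in\G,t\in[0,L]}$ is a semi-continuous frame for some $L>0$.
\item It is a semi-continuous frame for every $L>0$.
\item There is $D$ such that $\{\sqrt t\,A^tg\}_{g\in\G,t\in T}$ is a frame for every log-separated $T$ with $D^-(T)>D$.
\item $\{\sqrt t\,A^tg\}_{g\in\G,t\in T}$ is a frame for some log-separated $T$ with $D^-(T)>0$.
\end{enumerate}
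\end{corollary}

The threshold in Theorem \ref{main} has the correct order.

\begin{theorem}\label{sharp}
For every $\kappa\ge4900$ there exist a positive operator $A$, a countable set $\G$ satisfying \eqref{SCF} with $L=1$ and $C/c\le\kappa$, and a log-separated set $T\subset(0,1]$ with $D^-(T)=\sqrt\kappa/28$, such that $\{A^tg\}_{g\in\G,t\in T}$ is not complete.
\end{theorem}

We have not determined the best constant between $1/28$ and $100$. If the frame bounds are not prescribed, the answer is exact.

\begin{theorem}\label{universal}
For a countable set $T\subset(0,L]$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every bounded normal $A$ and countable $\G$ for which $\{A^tg\}_{g\in\G,t\in[0,L]}$ is a semi-continuous frame, there are weights $w_t\ge0$ such that $\{\sqrt{w_t}A^tg\}_{g\in\G,t\in T}$ is a frame.
\item The same holds with weights that do not depend on $A$ and $\G$.
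\item $T$ contains log-separated subsets of arbitrarily large lower logarithmic density.
\end{enumerate}
\end{theorem}

\begin{example}\label{diag}
Let $\{e_j\}_{j\ge0}$ be an orthonormal basis, $Ae_j=\exp(-2^j)e_j$, and $\G=\{2^{j/2}e_j\}_{j\ge0}$. Since $\int_0^L2^j\exp(-2^{j+1}t)dt$ lies between $(1-e^{-2L})/2$ and $1/2$, this is a semi-continuous frame. The operator $A$ is compact and $\G$ is not Bessel, so Theorem \ref{AHPthm} does not apply, while Theorem \ref{main} does.
\end{example}

\begin{example}
Fix a large $R$, and place $N$ logarithmically equidistant points in each interval $(e^{-mR-1},e^{-mR}]$, $m\ge0$. The resulting set has density $N/R$. Theorem \ref{main} applies as soon as $N>100R\sqrt{C/c}$, although the gaps have logarithmic length at least $R-1$. If the number of points in the $m$th interval tends to infinity, however slowly, the set satisfies condition (iii) of Theorem \ref{universal}. A geometric sequence never does.
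\end{example}

\subsection{Proofs for Section \ref{frames}}\label{proofs}
\begin{proof}[\textbf{Proof of Proposition \ref{finite}}]
If $A$ is invertible, then $B$ is bounded, and so is $\Gamma$ by Proposition \ref{B1}. For any $n$ distinct nodes in $[0,L]$ and any $t\in[0,L]$, formula \eqref{newton} gives
\[
\|F_f(t)\|\le K\sum_{k<n}\|F_f(t_k)\|+\|\Gamma\|\frac{(L\|B\|)^n}{n!}\|f\|,
\]
where $K$ depends on the nodes. For large $n$, independent of the nodes, the last term is absorbed by the lower bound in \eqref{SCF}. The upper frame bound is clear.

If $A$ is not invertible, choose unit vectors $f_j$ in the spectral subspaces of $B$ for $\operatorname{Re}z\ge j$. If $\Gamma$ were bounded, then $\int_0^L\|F_{f_j}\|^2dt\le\|\Gamma\|^2/(2j)$, contrary to \eqref{SCF}. So $\G$ is not Bessel, and a set of times that gives a frame cannot contain $0$. For each $t>0$ we have $\|F_{f_j}(t)\|\le\|\Gamma e^{-tB/2}\|e^{-jt/2}\to0$, which rules out finite sets.
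\end{proof}

The proof of Theorem \ref{main} rests on three lemmas. Let $t_0>t_1>\cdots>0$, and put $r_k=p_{k+1}/p_k$ on $(0,\infty)$.

\begin{lemma}\label{convex}
Both $r_k$ and $1/r_k$ are convex. Moreover, $r_k(0+)=0$, $r_k'>0$, and $r_k(\lambda)/\lambda$ is nondecreasing.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{convex}}]
Write $r=r_k$ and $b=t_k-t_{k+1}>0$. By \eqref{pk}, $r$ extends analytically across $0$, with
\[
r(0)=0,\qquad r'(0)=\frac1{k+1},\qquad r''(0)=\frac{2(\EE\xi_k-\EE\xi_{k+1})}{k+1}>0.
\]
Here we used that $\EE\xi_k$ is the average of $t_0,\dots,t_k$. So it suffices to prove the two convexity statements. They are clear for $r_0(\lambda)=(e^{b\lambda}-1)/b$.

Let $k\ge1$, and assume the lemma for $\rho=r_{k-1}$. By \eqref{rec},
\[
r'=1+\varphi r,\qquad \varphi=b-1/\rho .
\]
We have $\varphi'=\rho'/\rho^2>0$. Convexity of $\rho$ and $1/\rho$ gives
\begin{equation}\label{phi}
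-2\varphi'\rho'/\rho\le\varphi''\le0 .
\end{equation}

Suppose that $r''$ has a first positive zero. At that point $r'>0$, $r'''\le0$, and $0=r''=\varphi r'+\varphi'r$. Hence $\varphi<0$ and
\[
\frac{r'}r=\frac{\varphi'}{1/\rho-b}>\varphi'\rho=\frac{\rho'}\rho .
\]
By \eqref{phi}, $r'''=\varphi r''+2\varphi'r'+\varphi''r>0$ there, a contradiction. So $r''>0$ everywhere.

The function $u=1/r$ satisfies $u'=-u^2-\varphi u<0$, and $u''>0$ near $0$. Differentiation gives
\[
u''=\frac{(u')^2}u-u(u'+\varphi'),\qquad
u'''=-(2u+\varphi)u''-2u'(u'+\varphi')-\varphi''u .
\]
At a first zero of $u''$ we would have $u'+\varphi'>0$, and therefore $u'''>0$. This is again impossible.
\end{proof}

Fix $f\ne0$, and let $\mu$ be the spectral measure of $f$ with respect to $B$. We identify $\psi\in L^2(\mu)$ with the vector $\psi(B)f$, and write $x=|z|$. For a unit vector $v\in L^2(\mu)$, define
\[
\alpha_v(s)=\|v\one_{x>s}\|,\qquad\beta_v(s)=\|v\one_{x\le s}\|,\qquad
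\Psi(v)=\int_0^\infty\big(1+\alpha_v(s)-\beta_v(s)\big)ds .
\]
The number $\Psi(v)$ measures the frequency of $v$. The integrand lies between $\alpha_v$ and $2\alpha_v$. Minkowski's inequality and the bound $\alpha_v(s)\le\min\{1,s^{-m}\|x^mv\|\}$ therefore give
\begin{equation}\label{Psi}
\|xv\|\le\int_0^\infty\alpha_v\,ds\le\Psi(v)\le2\int_0^\infty\alpha_v\,ds\le4\|x^mv\|^{1/m},\qquad m\ge2 .
\end{equation}
Set
\[
\nu_k=\|p_k(x)\|,\qquad v_k=\frac{p_k(x)}{\nu_k},\qquad y_k=\frac{p_k(z)}{\nu_k},\qquad\Psi_k=\Psi(v_k).
\]
All these vectors have finite moments of every order. By \eqref{pk}, $\Gamma y_k$ is a linear combination of the samples $F_f(t_0),\dots,F_f(t_k)$. Let $\theta_k>0$ be the solution of $r_k(\theta_k)=\nu_{k+1}/\nu_k$, and let $\Delta_k=\Psi_{k+1}-\Psi_k$.

\begin{lemma}\label{step}
For every $k$,
\[
\|(x-\theta_k)(v_{k+1}-v_k)\|\le2\Delta_k,\qquad\Psi_k\le4\theta_k+2\Delta_k,\qquad\theta_k\le2\Psi_{k+1}.
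\]
In particular, the sequence $\Psi_k$ is nondecreasing.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{step}}]
Write $\theta=\theta_k$, $r=r_k/r_k(\theta)$, $v=v_k$, and $\tilde v=v_{k+1}=r(x)v$. Let $\alpha,\beta$ belong to $v$, and let $\tilde\alpha,\tilde\beta$ belong to $\tilde v$. Since $r$ increases,
\begin{equation}\label{tails}
\tilde\alpha(s)\ge r(s)\alpha(s),\qquad\tilde\beta(s)\le r(s)\beta(s).
\end{equation}
Use the first inequality for $s\ge\theta$ and the second for $s\le\theta$. As $\alpha^2+\beta^2=\tilde\alpha^2+\tilde\beta^2=1$, it follows that $\tilde\alpha\ge\alpha$ and $\tilde\beta\le\beta$ everywhere. It also follows that
\[
\Delta_k\ge\int_0^\theta(1-r)\beta\,ds+\int_\theta^\infty(1-1/r)\tilde\alpha\,ds .
\]
By Lemma \ref{convex}, $1-r$ and $1-1/r$ are concave, and both vanish at $\theta$. Hence
\begin{align*}
|(x-\theta)(\tilde v-v)|&\le2v\int_x^\theta(1-r(s))\,ds&&\text{for }x\le\theta,\\
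|(x-\theta)(\tilde v-v)|&\le2\tilde v\int_\theta^x(1-1/r(s))\,ds&&\text{for }x>\theta .
\end{align*}
Minkowski's inequality gives the first assertion.

For $s\ge2\theta$ we have $r(s)\ge2$, so $\alpha\le\tilde\alpha-\alpha$ by \eqref{tails}. Thus $\Psi_k\le2\int\alpha\le4\theta+2\Delta_k$. For $s\le\theta/2$ we have $\tilde\beta(s)\le r(s)\le1/2$, so $\tilde\alpha(s)\ge\tilde\beta(s)$. Thus $\Psi_{k+1}\ge\theta/2$.
\end{proof}

Now assume \eqref{SCF}, and put
\[
\delta=\sqrt{c/C},\qquad\theta_*=\max\{2a,\ 5000/\delta\}.
\]

\begin{lemma}\label{growth}
Suppose that $t_0\le1/(16\theta_*)$, that $\Psi_k\ge8\theta_*$, and that $\|\Gamma y_k\|$ and $\|\Gamma y_{k+1}\|$ are at most $\sqrt{c\Psi_k}/300$. Then $\Psi_{k+1}\ge e^{\delta/83}\Psi_k$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{growth}}]
We keep the notation of the previous proof and write $y=y_k$, $\tilde y=y_{k+1}$. If $\theta<\Psi_k/8$, Lemma \ref{step} gives $\Delta_k\ge\Psi_k/4$, which is enough. So assume $\theta\ge\Psi_k/8$. Then
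\[
\theta\ge\theta_*,\qquad\|\Gamma y\|,\ \|\Gamma\tilde y\|\le\sqrt{c\theta}/100 .
\]

Let $[u]^2=\int_0^Le^{2at}\|F_u(t)\|^2dt$, so that $\sqrt c\|u\|\le[u]\le\sqrt C\|u\|$. For $u$ in the domain of $B$,
\[
F_u(t)=e^{-\theta t}\Gamma u-\int_0^te^{-\theta(t-s)}F_{(B-\theta)u}(s)\,ds .
\]
Multiply by $e^{at}$ and apply Young's inequality. Since $\theta-a\ge\theta/2$, we get
\begin{equation}\label{hautus}
[u]\le\theta^{-1/2}\|\Gamma u\|+2\theta^{-1}[(B-\theta)u].
\end{equation}
This is the argument of Russell and Weiss \cite{RW}. We use it twice. Put $d=\tilde y-y$ and $\gamma=1/r'(\theta)$, and note that $\gamma\le\theta$ by Lemma \ref{convex}. Apply \eqref{hautus} to $y$, split $(B-\theta)y$ into $\gamma d$ and a remainder, and apply \eqref{hautus} to $d$. After division by $\sqrt C$, this gives
\begin{equation}\label{twice}
\delta\|y\|\le\frac\delta{20}+\frac2\theta\|(z-\theta)y-\gamma d\|+\frac4\theta\|(z-\theta)d\| .
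\end{equation}

Set $Q=\theta^{-1}\|(x-\theta)(\tilde v-v)\|$. The tangent line inequalities at $\theta$ for the convex functions $r$ and $1/r$ say that $x-\theta\le\gamma(r(x)-1)\le(x-\theta)r(x)$. Therefore
\begin{equation}\label{tangent}
\|(x-\theta)v-\gamma(\tilde v-v)\|\le\theta Q .
\end{equation}

It remains to pass from $x$ to $z$. By \eqref{strip} and \eqref{pk},
\[
p_j(z)=(z/x)^jp_j(x)(1+\varepsilon_j(z)),\qquad|\varepsilon_j|\le e^{5t_0}-1\le10t_0,
\]
for every $j$. Also $|z/x-1|\le5/x$. Finally $\tilde v/x\le(v+\tilde v)/\theta$, because $r(x)\le x/\theta$ for $x\le\theta$. Consequently
\[
(z/x)^{-k}y=v+E,\qquad(z/x)^{-k}\tilde y=\tilde v+\tilde E,\qquad|E|,|\tilde E|\le\eta(v+\tilde v),
\]
where $\eta=10t_0+5/\theta\le\delta/500$. Moreover $\|y\|\ge1-10t_0\ge0.99$. Splitting at $x=2\theta$, beyond which $r\ge2$, we find
\[
\|(1+x/\theta)(v+\tilde v)\|\le6+9Q .
\]
These estimates, together with \eqref{tangent} and $|z-x|\le\eta\theta$, give
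\begin{align*}
\theta^{-1}\|(z-\theta)y-\gamma d\|&\le Q+4\eta(6+9Q),\\
\theta^{-1}\|(z-\theta)d\|&\le Q+3\eta(6+9Q).
\end{align*}
So \eqref{twice} implies $0.94\delta\le6Q+20\eta(6+9Q)\le6.36Q+0.24\delta$, whence $Q\ge\delta/10$. By Lemma \ref{step}, $\Delta_k\ge\delta\theta/20$, and then $\Psi_k\le82\Delta_k/\delta$. The lemma follows because $1+\delta/82\ge e^{\delta/83}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The upper bound follows from Proposition \ref{B2}. For the lower bound we first fix some parameters.

There are $R_0,\tau_0>0$ such that $T\cap(e^{-R_0}\tau,\tau]$ has at least $100R_0/\delta$ points for all $\tau\le\tau_0$. Let $t_*=\min\{\tau_0,1/(16\theta_*)\}$. With $K_1$ from Proposition \ref{B1}, fix $n\ge2$ such that
\begin{equation}\label{choicen}
16K_1\theta_*\sqrt L\,e^{aL}\,\frac{(44\theta_*(L+1))^n}{n!}\le\frac{\sqrt c}2 .
\end{equation}
Let $R$ be a large multiple of $R_0$, to be fixed in Step 4, and let $N=\lceil100R/\delta\rceil-1$. We require $N>n$. For $j\ge0$, put
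\[
J_j=\big(e^{-R}\min\{t_*,2^{-j}\},\ \min\{t_*,2^{-j}\}\big].
\]
Each $J_j$ contains at least $N+1$ points of $T$, and the intervals $J_j$ have bounded overlap.

\smallskip
{\bf Step 1.} \emph{Reduction to one frequency band.} We use a division into good and bad bands, as in Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{Ko}. Given $f$, let $b_j=\mu(2^j\le x<2^{j+1})$, so that $\sum_{j\ge0}b_j=\|f\|^2$. Call $j$ \emph{good} if $b_j>0$ and $b_i\le4^{|i-j|}b_j$ for all $i$. Every other $j$ satisfies $b_j\le\sum_{i\ne j}4^{-|i-j|}b_i$, so these indices contribute at most $\frac23\|f\|^2$. It is therefore enough to find $\epsilon>0$, independent of $f$ and $j$, such that
\begin{equation}\label{local}
\sum_{t\in T\cap J_j}t\|F_f(t)\|^2\ge\epsilon^2b_j\qquad\text{for every good }j .
\end{equation}

Suppose that \eqref{local} fails for some good $j$. Normalize $f$ so that $b_j=1$, put $\Lambda=2^j$, and choose $t_0>\dots>t_N$ in $T\cap J_j$. Then
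\begin{equation}\label{window}
t_0\le t_*,\qquad e^{-R}t_*\le\Lambda t_k\le1 .
\end{equation}
Summing over the bands, and using \eqref{pk} on the $j$th band, we obtain
\begin{equation}\label{good}
\big\|\min\{x/\Lambda,\Lambda/x\}^2\big\|\le3,\qquad
\nu_k\ge\|p_k(x)\one_{x\ge\Lambda}\|\ge\frac{\Lambda^k}{e^2k!}.
\end{equation}
By \eqref{window} and separation, the distances between the $t_k$ are at least $1/(K\Lambda)$. Also $\|F_f(t_k)\|\le K\epsilon\Lambda^{1/2}$. Hence \eqref{pk} and \eqref{good} give
\begin{equation}\label{small}
\|\Gamma p_k(B)f\|\le K\epsilon\Lambda^{k+1/2},\qquad\|\Gamma y_k\|\le K\epsilon\Lambda^{1/2},\qquad k\le N .
\end{equation}
Here $K$ may depend on $T$, $t_*$, $R$ and $N$, but not on $f$, $j$ or $\epsilon$.

\smallskip
{\bf Step 2.} \emph{If $\epsilon$ is small, then $\Psi_n\ge\max\{\Lambda/24,\,8\theta_*\}$.} By \eqref{good},
\[
\|p_2(x)\one_{x<\Lambda}\|\le\tfrac32\Lambda^2,\qquad\|p_2(x)\one_{x\ge\Lambda}\|\ge\tfrac12e^{-2}\Lambda^2 .
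\]
Thus $\alpha_{v_2}(s)\ge1/(1+3e^2)\ge1/24$ for $s<\Lambda$, and so $\Psi_n\ge\Psi_2\ge\Lambda/24$.

Suppose that $\Psi_n<8\theta_*$. Then $\Lambda<192\theta_*$. By Lemma \ref{step}, $\theta_k\le16\theta_*$ for $k<n$. Since $r_k(\lambda)\le\lambda e^{\lambda t_0}/(k+1)$ by \eqref{pk}, we have $\nu_{k+1}/\nu_k=r_k(\theta_k)\le44\theta_*/(k+1)$ for $k<n$. By \eqref{Psi},
\begin{equation}\label{xpn}
\|xp_n(x)\|\le\Psi_n\nu_n\le8\theta_*\frac{(44\theta_*)^n}{n!}\nu_0 .
\end{equation}
Apply \eqref{newton} with $t\in[t_0,t_0+L]$. We have $|\omega_k(t)|\le(L+1)^k$. Since $t>t_n$, we also have
\[
|q_t(z)|\le\frac{x^n}{n!}\,\EE\,e^{-\xi_n\operatorname{Re}z}\le e^{5t_0}p_n(x)\le2p_n(x).
\]
Using \eqref{small} and the bound on $\Lambda$, we get
\[
\|F_f(t)\|\le K\epsilon+2K_1(L+1)^n\|xp_n(x)\| .
\]
The vector $e^{-t_0B}f$ has norm at least $\nu_0$. The lower bound in \eqref{SCF} for this vector, together with \eqref{xpn} and \eqref{choicen}, yields $\sqrt c\,\nu_0\le K\epsilon+\frac12\sqrt c\,\nu_0$. Since $\nu_0\ge e^{-2}$, this is false for small $\epsilon$.

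\smallskip
{\bf Step 3.} \emph{Growth.} For small $\epsilon$, Step 2 and \eqref{small} show that Lemma \ref{growth} applies for $n\le k<N$. Hence
\begin{equation}\label{lower}
\ln(\Psi_N/\Lambda)\ge\frac{\delta(N-n)}{83}-\ln24 .
\end{equation}

\smallskip
{\bf Step 4.} \emph{Upper bound for $\Psi_N$.} Let $m=N^2$ and $m'=m+N+2$. We have $p_N(x)\le x^Ne^{-t_Nx}/N!$. By \eqref{window} and \eqref{good},
\[
\|x^mv_N\|\le3e^2\Lambda^m\sup_{s>0}\big(s^{m+N}\max\{s,1/s\}^2e^{-\Lambda t_Ns}\big)
\le3e^2\Lambda^m\big(m'e^R/t_*\big)^{m'} .
\]
So \eqref{Psi} gives
\begin{equation}\label{upper}
\ln(\Psi_N/\Lambda)\le\ln4+\frac{\ln(3e^2)}m+\frac{m'}m\Big(R+\ln\frac{m'}{t_*}\Big).
\end{equation}
The right sides of \eqref{lower} and \eqref{upper} do not depend on $f$, $j$ or $\epsilon$. As $R\to\infty$, they are asymptotic to $\frac{100}{83}R$ and $R$, respectively. Fix $R$ so that the first exceeds the second, and then fix $\epsilon$ as required in Steps 2 and 3. The resulting contradiction proves \eqref{local}.
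\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{equiv}}]
Theorem \ref{main} shows that (i) implies (iii). Clearly (ii) implies (i), and (iii) implies (iv).

Assume (iv). Then $\|\Gamma e^{-tB}\|\le Kt^{-1/2}$ for $t\in T$. Since $D^-(T)>0$, there is $R$ such that $T$ meets $(e^{-R}s,s]$ for every small $s$. By the semigroup property, $\|\Gamma e^{-sB}\|\le Ks^{-1/2}$ for all small $s$. Proposition \ref{B1} gives the upper bound in \eqref{SCF} for every $L$. Proposition \ref{B2} gives the lower bound for every $L>\sup T$. This proves (i).

If (iii) holds and $L$ is given, the same argument applies to a sufficiently dense geometric sequence in $(0,L/2]$. This proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Let $h=7/\sqrt\kappa\le1/10$ and $\varepsilon=h/100$. We choose a large number $\sigma$, then an integer $n$ with $2h(n-1)>\sigma^2$, and then a large integer $M>n$. We require $e^\ell\ge\sigma^{n+1}$, where $\ell=2hM$. The idea is to construct a vector whose $k$th divided difference is concentrated on two eigenvalues at logarithmic distance $h$.

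\smallskip
{\bf Step 1.} \emph{Times and eigenvalues.} Write $k=mM+i$ with $m\ge0$ and $0\le i<M$. Let
\[
t_k=e^{-2hk-m\ell},\qquad T=\{t_k:k\ge0\}.
\]
On the logarithmic scale, $T$ has $M$ points in each period of length $4hM$. So $D^-(T)=1/(4h)=\sqrt\kappa/28$.

Call $k$ \emph{exceptional} if $m\ge1$ and $i<n$, and \emph{regular} otherwise. Put
\[
\lambda_k=\begin{cases}\sigma/t_k,&k\text{ regular},\\ \sigma^{i+2}/t_{mM-1},&k\text{ exceptional},\end{cases}
\qquad\lambda_k'=e^h\lambda_k .
\]
For exceptional $k$ we have
\begin{equation}\label{cap}
\lambda_kt_l\le\sigma^{n+1}e^{-\ell}\le1,\qquad l\ge mM .
\end{equation}
If $k$ and $k+1$ are both regular, then $\lambda_{k+1}=e^{2h}\lambda_k$. Otherwise $\lambda_{k+1}\ge\sigma\lambda_k$. In all cases $t_k\lambda_{k+1}\le\sigma^2$. Moreover, $\sigma\le\lambda_k\le Ke^{4hk}\le K2^k$.

Let $\HH$ have an orthonormal basis $\{e_k,e_k'\}_{k\ge0}$. Define $Xe_k=\lambda_ke_k$, $Xe_k'=\lambda_k'e_k'$, and $A=e^{-X}$.

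The convolution formula for $p_k$ can be written as
\[
p_k(\lambda)=\frac{e^{-t_k\lambda}P_k(\lambda)}{\prod_{l<k}(t_l-t_k)},
\]
where $P_k$ is the distribution function of a sum of independent exponential random variables with rates $t_l-t_k$, $l<k$. The mean of this sum is at most $K_h/t_k$, where $K_h=\sum_{l\ge1}(e^{2hl}-1)^{-1}$. Therefore
\begin{equation}\label{Pk}
\tfrac12\le P_k(\lambda)\le1\quad\text{if }t_k\lambda\ge2K_h,\qquad
P_k(\lambda)\le\prod_{l<k}\min\{1,\lambda t_l\}\quad\text{for all }\lambda>0 .
\end{equation}
We claim that, if $\sigma$ is large in terms of $h$ alone, then
\begin{equation}\label{gap}
r_k(\lambda_{k+1})\ge\varepsilon^{-2}r_k(\lambda_k'),\qquad k\ge0 .
\end{equation}
Indeed, if $k$ and $k+1$ are regular, \eqref{Pk} shows that $r_k(\lambda_{k+1})/r_k(\lambda_k')$ is at least $\frac14\exp\big(\sigma(1-e^{-2h})(e^{2h}-e^h)\big)$. Otherwise this quotient is at least $\sigma e^{-h}$, by Lemma \ref{convex}.

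\smallskip
{\bf Step 2.} \emph{The hidden vector.} Let $\gamma_0=1$ and $\gamma_{k+1}=\varepsilon\gamma_kr_k(\lambda_{k+1})$. Define
\[
f_0=\sum_k(a_ke_k+a_k'e_k'),\qquad a_k=\frac{\gamma_k}{p_k(\lambda_k)},\qquad a_k'=\frac{\gamma_k}{p_k(\lambda_k')} .
\]
We check that $f_0\in\HH$. We have
\[
\frac{a_{k+1}}{a_k}=\varepsilon\frac{p_k(\lambda_k)}{p_k(\lambda_{k+1})}\le e^{\sigma^2}\frac{P_k(\lambda_k)}{P_k(\lambda_{k+1})}\le e^{\sigma^2},
\]
and similarly $a_k'\le e^{\sigma^2}a_k$. For $k=mM+n-1$ with $m\ge1$, the estimates \eqref{cap} and \eqref{Pk} give $P_k(\lambda_k)/P_k(\lambda_{k+1})\le2(\sigma^{n+1}e^{-\ell})^{n-1}$. Thus, for $m\ge1$,
\[
\frac{a_{(m+1)M}}{a_{mM}}\le2\sigma^{n^2-1}e^{(\sigma^2-2h(n-1))M}\le\frac12
\]
if $M$ is large. Hence $f_0\in\HH$.

Let $u_k=p_k(X)f_0/\gamma_k$. Both of its coordinates on the $k$th pair of basis vectors equal $1$. Its coordinate at $\lambda\in\{\lambda_j,\lambda_j'\}$ equals
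\[
\prod_{l=k}^{j-1}\frac{\varepsilon r_l(\lambda_{l+1})}{r_l(\lambda)}\quad\text{if }j>k,\qquad
\prod_{l=j}^{k-1}\frac{r_l(\lambda)}{\varepsilon r_l(\lambda_{l+1})}\quad\text{if }j<k .
\]
By \eqref{gap} and the monotonicity of $r_l$, both products lie in $(0,\varepsilon^{|j-k|}]$.

\smallskip
{\bf Step 3.} \emph{The sensors.} Define $S_\pm:\HH\to\ell^2$ by $(S_\pm f)_j=\frac12\la f,e_j\pm e_j'\ra$. Let $U$ and $V$ be the matrices with columns $S_+u_k$ and $S_-u_k$. The real matrices $U-I$ and $V$ have zero diagonal and entries of modulus at most $\varepsilon^{|j-k|}$. By Schur's test, their norms on $\ell^2$ are at most $3\varepsilon$. Hence $Z=VU^{-1}$ has norm at most $4\varepsilon$, and $Y=S_--ZS_+$ annihilates every $u_k$.

The transposes of $U-I$ and $V$ also have norm less than $1$ on the space of sequences $(c_k)$ with $\sum4^k|c_k|^2<\infty$. By the Neumann series, the rows of $Z$ belong to this space. Let $\{\mathbf e_j\}$ be the standard basis of $\ell^2$. Since $\lambda_k\le K2^k$, the vectors $g_j=X^{1/2}Y^*\mathbf e_j$ are well defined in $\HH$. Put $\G=\{g_j\}_{j\ge0}$. Then
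\[
(\la f,A^tg_j\ra)_j=YX^{1/2}e^{-tX}f,\qquad t>0 .
\]
Each $e^{-t_kX}f_0$ is a linear combination of $u_0,\dots,u_k$. Therefore the nonzero vector $X^{-1/2}f_0$ is orthogonal to $A^tg$ for all $t\in T$ and $g\in\G$.

It remains to estimate the frame bounds. We have $\|S_\pm\|=2^{-1/2}$ and $\int_0^1\|X^{1/2}e^{-tX}f\|^2dt\le\frac12\|f\|^2$. So we may take $\sqrt C=(1+4\varepsilon)/2\le0.502$.

The Gram matrix of $\sqrt{\lambda_k}e^{-\lambda_kt}$ and $\sqrt{\lambda_k'}e^{-\lambda_k't}$ in $L^2(0,\infty)$ has smallest eigenvalue $\frac12(1-1/\cosh(h/2))\ge h^2/17$. Restriction to $(0,1)$ lowers this by at most $e^{-2\sigma}$, so it stays above $h^2/25$ for large $\sigma$. It follows that
\[
\int_0^1\|S_-X^{1/2}e^{-tX}f\|^2dt\ge\frac{h^2}{100}\|f\|^2 .
\]
The term $ZS_+X^{1/2}e^{-tX}f$ has norm at most $2\varepsilon\|f\|$ in $L^2(0,1;\ell^2)$. So we may take $\sqrt c=h/10-2\varepsilon=0.08h$, and then $\sqrt{C/c}\le7/h=\sqrt\kappa$.
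\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{universal}}]
Assume (iii), and choose log-separated sets $T_m\subset T$ with $D^-(T_m)\ge m$. Let $W_m$ be a constant in \eqref{carleson} for the weights $t\one_{T_m}(t)$. The weights
\[
w_t=\sum_{m\ge1}2^{-m}W_m^{-1}\,t\,\one_{T_m}(t)
\]
satisfy \eqref{carleson} with $W=1$. For any semi-continuous frame, Proposition \ref{B2} gives the upper bound. Theorem \ref{main}, applied to one $T_m$ with large $m$, gives the lower bound. This proves (ii), which implies (i).

Now suppose that (iii) fails, and let $D$ be an integer greater than the density of every log-separated subset of $T$. We disprove (i) by a dimension count on geometric spectra, a device also used in \cite{Wu1}.

For $m\ge1$, let $T_m$ be a maximal subset of $T$ whose points have mutual logarithmic distances at least $1/m$. There are arbitrarily small $\tau_m>0$ for which $(e^{-5m}\tau_m,\tau_m]$ contains fewer than $5mD$ points of $T_m$. Put $h=1/(5D)$. On $\HH_m=\CC^{5mD+1}$, define
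\[
\lambda_i=\tau_m^{-1}e^{2m+hi}\quad(0\le i\le5mD),\qquad A_m=\operatorname{diag}(e^{-\lambda_i}),\qquad g_m=(\sqrt{\lambda_i})_i .
\]
The Gram matrix of the functions $\sqrt{\lambda_i}e^{-\lambda_it}$ in $L^2(0,\infty)$ is the Toeplitz matrix with entries $1/(2\cosh(h(i-i')/2))$. The Fourier transform of $1/\cosh$ is positive, so by Poisson summation the symbol is continuous and strictly positive. The eigenvalues of the Gram matrix therefore lie between two positive constants that depend only on $D$. If $\tau_m$ is small enough, the same is true in $L^2(0,L)$.

Let $A$ be the direct sum of all the $A_m$ and the operator of Example \ref{diag}. Let $\G$ consist of all the $g_m$ and the vectors of that example. Then \eqref{SCF} holds. Suppose that $\{\sqrt{w_t}A^tg\}_{g\in\G,t\in T}$ is Bessel. Testing on the basis vectors of Example \ref{diag} gives $\sum_tw_t2^j\exp(-2^{j+1}t)\le K$ for all $j\ge0$. This implies \eqref{carleson} for some $W$.

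By counting dimensions, there is a unit vector $f_m\in\HH_m$ such that $\phi(t)=\la f_m,A^tg_m\ra$ vanishes on $T_m\cap(e^{-5m}\tau_m,\tau_m]$. The Cauchy--Schwarz inequality gives
\[
|\phi(t)|^2\le\sum_i\lambda_ie^{-2\lambda_it},\qquad|\phi'(t)|^2\le\sum_i\lambda_i^3e^{-2\lambda_it}\le Kt^{-3},
\]
with $K$ independent of $m$. Let $I_m=(e^{-4m}\tau_m,e^{-m}\tau_m]$. By maximality of $T_m$, each $t\in T\cap I_m$ is within logarithmic distance $1/m$ of a zero of $\phi$. So $|\phi(t)|^2\le K/(m^2t)$ for such $t$. By \eqref{carleson}, $\sum_{t\in T\cap I_m}w_t/t\le Km$. Hence the times in $I_m$ contribute at most $K/m$ to $\sum_tw_t|\phi(t)|^2$.

For the other times we use $e^{2m}\le\lambda_i\tau_m\le e^{3m}$ and the bound $\sum_tw_t\lambda e^{-\lambda t}\le W$, which follows from \eqref{carleson}. For each $i$, these give
\[
\sum_{t\in T\setminus I_m}w_t\lambda_ie^{-2\lambda_it}\le W\big(e^{-m}+\exp(-e^m)\big).
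\]
There are $5mD+1$ indices $i$, so
\[
\sum_{t\in T}\sum_{g\in\G}w_t|\la f_m,A^tg\ra|^2=\sum_{t\in T}w_t|\phi(t)|^2\longrightarrow0\qquad(m\to\infty).
\]
Thus no choice of weights gives a frame, and (i) fails.
\end{proof}

\end{document}
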